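\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz-cd,enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=27mm]{geometry}

\newcommand{\bun}{\mathrm{Bun}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\git}{/\mkern-6mu/}
\DeclareMathOperator{\spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

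\title[A crepant elliptic Grothendieck-Springer resolution]{A crepant elliptic Grothendieck-Springer resolution and the singularities of the unstable locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grojnowski and Shepherd-Barron found del Pezzo surfaces as the fibres of a crepant simultaneous log resolution of one slice of the stack of $G$-bundles on an elliptic curve. They left open the existence of a stack extending this resolution over all $G$-bundles. We construct such a stack, for every simply connected simple group and in every characteristic. The construction rests on a canonical form of semistable reduction: after weighted blowups of the Harder-Narasimhan strata, the stack of bundles retracts smoothly onto its semistable locus. Over $\C$, we deduce that the unstable locus is semi-log canonical and that the closure of every unstable stratum is a log canonical centre, hence Du Bois. We also show that the elliptic adjoint quotient remains flat, with semi-log canonical fibres, when the curve acquires a node.
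\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a simply connected simple group $G$ of rank $l$ over an algebraically closed field $k$, with Lie algebra $\mathfrak g$ and Weyl group $W$. In characteristic zero, the Grothendieck-Springer resolution $\tilde{\mathfrak g}\to\mathfrak g$ owes much of its usefulness to two properties. It is crepant over the adjoint quotient, which forces the nilpotent cone to have rational singularities. It is also small, which makes $W$ act on the cohomology of its fibres. This paper concerns the corresponding properties when $\mathfrak g/G$ is replaced by the stack of $G$-bundles on an elliptic curve $E$.

Write $X$ for this stack, with the centre of $G$ removed from all automorphism groups, and $Y$ for the abelian variety of degree $0$ bundles under a maximal torus. Over the semistable locus $X^{ss}$, the analogue of $\tilde{\mathfrak g}/G$ is the stack $\tX^{ss}$ of Borel bundles of degree $0$. It was studied by D. Ben-Zvi and D. Nadler \cite{BZN}, and behaves as in the classical case. The new phenomena come from the unstable locus, in which S. Helmke and P. Slodowy \cite{HS} found simply elliptic singularities. Building on their work and on that of R. Friedman and J. Morgan \cite{FM00}, D. Davis \cite{Dav} constructed a commutative diagram
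\begin{equation}\label{eq:davis}
\begin{tikzcd}
\tX \ar[r,"\psi"] \ar[d,"\tilde\chi"'] & X \ar[d,"\chi"]\\
\tA=\Theta_Y^{-1}/\Gm \ar[r,"q"] & A=(\widehat Y\git W)/\Gm .
\end{tikzcd}
\end{equation}
Here $\Theta_Y$ is an ample line bundle, $\widehat Y$ is the associated cone over $Y$, and $\widehat Y\git W\cong\A^{l+1}$. The adjoint quotient $\chi$ is given by theta functions, and $\tX$ is a compactification of $\tX^{ss}$ by stable maps. We write $0_Y\subseteq\tA$ for the zero section. Davis proved that \eqref{eq:davis} has the first of the following two properties.

\begin{defn}\label{defn:res}
A diagram of the form \eqref{eq:davis} is a \emph{simultaneous log resolution} if
\begin{enumerate}[(1)]
\item $\tilde\chi$ is flat, and $\psi$ is proper with finite diagonal;
\item for each $k$-point $a$ of $\tA$, the map $\tilde\chi^{-1}(a)\to\chi^{-1}(q(a))$ is an isomorphism over a dense open substack;
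\item $\tX$ is smooth, $\tilde\chi$ is smooth away from $0_Y$, and the reduced preimage $\tD$ of $0_Y$ has normal crossings.
\end{enumerate}
We call it \emph{log crepant} if moreover
\begin{equation}\label{eq:crepant}
R_\psi+\tD=\tilde\chi^*(R_q+0_Y),
\end{equation}
where $R_f$ is the ramification divisor of $f$. Where $\tilde\chi^*0_Y$ is reduced, this identifies $K_{\tX/\tA}$ with $\psi^*K_{X/A}$.
\end{defn}

Simultaneous log resolutions were introduced by I. Grojnowski and N. Shepherd-Barron \cite{GSB}, who included crepancy in the definition. For $G$ of type $E_5=D_5$, $E_6$, $E_7$ or $E_8$, they considered a slice $Z\to X$ through a subregular unstable bundle. By a contraction and a sequence of flops, they turned $Z\times_X\tX$ into a crepant resolution of $Z$, whose exceptional fibre is a family over $Y$ of weak del Pezzo surfaces of degree $9-l$. They observed in their introduction that this modification has no obvious modular meaning, and that a stack $\widetilde{\mc G}^-$ extending it over the more unstable bundles was missing. Davis obtained a global resolution by giving up crepancy, and noted that smallness is lost as well \cite[Remarks 1.0.3 and 1.0.5]{Dav}.

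Our main result supplies the missing stack. For a nonzero Harder-Narasimhan type $\nu$, let $X_\nu\subseteq X$ be the corresponding stratum, let $\sigma_\nu$ be the primitive coweight on the ray through $\nu$, and put $m_\nu=(\nu\,|\,\sigma_\nu)$.

\begin{thm}[Theorem \ref{thm:resolution} and Proposition \ref{prop:gsb}]\label{thm:intromain}
The restriction of \eqref{eq:davis} to semistable bundles extends to a log crepant simultaneous log resolution
\[
\begin{tikzcd}
\tX^- \ar[r,"\psi^-"] \ar[d,"\tilde\chi^-"'] & X \ar[d,"\chi"]\\
\tA \ar[r,"q"] & A.
\end{tikzcd}
\]
Its boundary $\tD=\sum_\nu\tD_\nu$ has simple normal crossings relative to $Y$, and
\[
\psi^-(\tD_\nu)=\overline{X_\nu},\qquad (\tilde\chi^-)^*0_Y=\sum_\nu m_\nu\tD_\nu .
\]
Its pullback to the subregular slice of \cite{GSB} is the crepant resolution of Grojnowski and Shepherd-Barron.
\end{thm}

The del Pezzo surfaces are the first members of a series of log Calabi-Yau pairs occurring as fibres (Proposition \ref{prop:logcy}). Over $\C$, the Weyl group acts on the cohomology of every fibre of $\psi^-$ (Proposition \ref{prop:springer}). The multiplicities cannot be avoided: over $\C$, no global resolution has reduced fibres with simple normal crossings (Proposition \ref{prop:sharp}).

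We obtain $\tX^-$ by pulling back the \emph{semistable} resolution along the following retraction.

\begin{thm}[Theorem \ref{thm:langton}]\label{thm:introlangton}
There are canonical morphisms of smooth stacks
\[
X\xleftarrow{\ \pi\ }X^\dagger\xrightarrow{\ r\ }X^{ss},
\]
both restricting to the identity of $X^{ss}$. The morphism $\pi$ is a locally finite sequence of weighted blowups with smooth centres, one for each unstable stratum. The morphism $r$ is smooth, and the exceptional divisor of $\pi$ has simple normal crossings relative to $r$.
\end{thm}

The stack $X^\dagger$ classifies sequences of elementary modifications ending in a semistable bundle. Thus $\tX^-$ has a modular description: it classifies such a sequence together with a degree $0$ Borel reduction of its last term.

\begin{rmk}
Over a discrete valuation ring, semistable reduction by elementary modifications is due to S. Langton \cite{Lan}. See \cite{Hei,AHH} for principal bundles and $\Theta$-stratified stacks, and \cite{Oda} for toroidal bases. The closest precedent for Theorem \ref{thm:introlangton} is A. Bertram's resolution of the map from a space of rank two extensions to the moduli of bundles, by blowing up secant varieties \cite{Ber}. To define elementary modifications for arbitrary $G$, we use a group scheme of V. Drinfeld and D. Gaitsgory \cite{DG}.
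\end{rmk}

As in the classical case, crepancy controls singularities. Those of the unstable locus had been determined along subregular bundles \cite{HS,GSB,Dav2}. For $SL_2$, closures of strata are modelled on secant varieties of elliptic normal curves, which are Du Bois by \cite{ENP}. We treat all groups and all strata. Let $\Delta\subseteq X$ be the pullback of the discriminant of $q$.

\begin{thm}[Theorem \ref{thm:lc} and Corollaries \ref{cor:db} and \ref{cor:slc}]\label{thm:introsing}
Let $k=\C$.
\begin{enumerate}[(1)]
\item The pair $(X,\frac12\Delta)$ is log canonical, and the closure of every unstable stratum is a log canonical centre.
\item Closed unions of strata are Du Bois and seminormal, and the scheme-theoretic intersection of two of them is reduced.
\item The fibre of $\chi$ over the origin is reduced and semi-log canonical.
\end{enumerate}
\end{thm}

Davis also raised the problem of extending the theory to singular cubics \cite[Remark 1.0.9]{Dav}. For a node, we extend the adjoint quotient and the description of its singularities.

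\begin{thm}[Propositions \ref{prop:nodalring}, \ref{prop:nodalflat} and \ref{prop:nodalslc}]\label{thm:intronodal}
Let $k=\C$, and let $E$ degenerate to a nodal cubic $E_0$ in a family with smooth total space. The formation of theta functions commutes with this specialisation. The resulting morphism $\bun_G(E_0)\to\A^{l+1}/\Gm$ extends the adjoint quotient of $G/G$, and is flat with reduced semi-log canonical fibres.
\end{thm}

We do not construct a simultaneous resolution for the nodal cubic, and we do not treat the cuspidal one.

\subsection{Plan of the paper}

Section \ref{sec:prep} collects the results that we need from \cite{Dav}. Theorem \ref{thm:introlangton} is proved in Section \ref{sec:langton}, and Theorem \ref{thm:intromain} is deduced from it in Section \ref{sec:res}. Sections \ref{sec:sing} and \ref{sec:nodal} contain the proofs of Theorems \ref{thm:introsing} and \ref{thm:intronodal}.

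\subsection{Notation and conventions}

We fix a maximal torus and Borel subgroup $T\subseteq B\subseteq G$. The roots of $B$ are positive, which is opposite to the convention of \cite{Dav}, and their sum is $2\rho$. The invariant form $(\,|\,)$ on coweights gives short coroots square length $2$. The dual Coxeter number $h$ is characterised by
\begin{equation}\label{eq:coxeter}
\sum_{\alpha>0}\langle\alpha,\mu\rangle\langle\alpha,\mu'\rangle=h\,(\mu\,|\,\mu').
\end{equation}

For a group $H$ with $Z(G)$ in its centre, $\bun_{H,rig}$ is the rigidification along $Z(G)$ of the stack of $H$-bundles on $E$ \cite[\S2.2]{Dav}. So $X=\bun_{G,rig}$ and $\tX^{ss}=\bun^0_{B,rig}$. Pulling back along the gerbe $\bun_G\to X$ gives Theorems \ref{thm:intromain} and \ref{thm:introsing} for $\bun_G$ itself.

A single slash denotes a quotient stack. We put $\mc A=\A^1/\Gm$, and regard an effective Cartier divisor as a morphism to $\mc A$. Statements about the singularities of a stack refer to its smooth charts.

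\section{Preparations}\label{sec:prep}

In \S\ref{ss:diagram} and \S\ref{ss:hn} we recall the properties of \eqref{eq:davis} and of slices to the Harder-Narasimhan strata. In \S\ref{ss:ram} we compute some ramification divisors.

\subsection{Theta functions and regular bundles}\label{ss:diagram}

Write $\psi^{ss}\colon\tX^{ss}\to X^{ss}$ for the restriction of $\psi$, and $y\colon\tX^{ss}\to Y$ for the map taking the associated $T$-bundle.

\begin{prop}[{\cite[\S3.1, Corollary 3.2.10, \S3.3, \S4.4]{Dav}}]\label{prop:davis}
\leavevmode
\begin{enumerate}[(1)]
\item There is a line bundle $\Theta$ on $X$ and an isomorphism $(\psi^{ss})^*\Theta\cong y^*\Theta_Y$, which identifies $H^0(X,\Theta^n)$ with $H^0(Y,\Theta_Y^n)^W$. These \emph{theta functions} form a polynomial ring on homogeneous generators $\theta_0,\dots,\theta_l$. The generators define the flat morphism $\chi$, and their common zeros are the unstable bundles.
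\item The map $y$ is smooth. The map $\psi^{ss}$ is proper, surjective and generically an \'etale $W$-covering.
\item The diagram \eqref{eq:davis} is Cartesian over an open substack $X^{reg}$ which is dense in every fibre of $\chi$. The unstable points of $X^{reg}$ are those in the strata of codimension $l+1$. The preimage of $X\setminus X^{reg}$ in $\tX^{ss}$ has codimension at least $2$.
\end{enumerate}
\end{prop}

\subsection{Harder-Narasimhan strata and their slices}\label{ss:hn}

A dominant rational coweight $\nu$ determines a Levi subgroup $L$ and opposite parabolic subgroups $P=UL$ and $P^-=LU^-$, where the roots of $U$ are those positive on $\nu$. The stratum $X_\nu$ is the stack $\bun^{ss,\nu}_{P,rig}$ of $P$-bundles whose associated $L$-bundle is semistable of slope $\nu$. We call $\nu$ a Harder-Narasimhan type if $X_\nu$ is nonempty. In that case $X_\nu$ is a smooth irreducible locally closed substack of $X$, of codimension $c(\nu)=\langle2\rho,\nu\rangle$, and each of its points is induced from its $L$-bundle \cite[\S2.3]{Dav}.

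The type increases under specialisation \cite{Sch}. Hence the finitely many strata of codimension at most $c$ form an open substack $X_{\le c}$, in which those of codimension $c$ are closed. We put $X_{<c}=X_{\le c-1}$. Note that $X_{\le0}=X^{ss}$.

Let $\nu\neq0$, and let $\sigma=\sigma_\nu$ be the primitive cocharacter of $T/Z(G)$ on the ray through $\nu$. Put $\gamma_t=\mathrm{Ad}\,\sigma(t)^{-1}$. The automorphisms $\gamma_t$ of $P^-$ extend to $t=0$, where they give the projection to $L$. The same holds for $\gamma_t^{-1}$ on $P$. For an affine scheme $Z_0$ over $\bun^{ss,\nu}_{L,rig}$, the \emph{induced slice} of Friedman and Morgan is
\[
Z=Z_0\times_{\bun_{L,rig}}\bun_{P^-,rig}\longrightarrow X .
\]
The monoid $\A^1$ acts on $Z$ through $\gamma_t$, and we write the action as $(t,z)\mapsto t\cdot z$.

\begin{prop}[{\cite[\S4.1, Proposition 4.2.7, Theorem 4.3.2]{Dav}}]\label{prop:slices}
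\leavevmode
\begin{enumerate}[(1)]
\item $Z$ is equivariantly isomorphic to a vector bundle of rank $c(\nu)$ over $Z_0$, whose zero section classifies the bundles induced from $L$. The weights are positive, and the weight $j$ has multiplicity $\sum_{\langle\alpha,\sigma\rangle=j}\langle\alpha,\nu\rangle$.
\item If $Z_0\to\bun^{ss,\nu}_{L,rig}$ is smooth, then so is $Z\to X$.
\item A trivialisation of $\Theta$ on $Z_0$ extends to one on $Z$ in which every $\theta\in H^0(X,\Theta^n)$ satisfies $\theta(t\cdot z)=t^{nm_\nu}\theta(z)$.
\item If $c(\nu)=l+1$ and $Z_0=\spec k$, then $m_\nu=1$, and the induced maps $Z\to\widehat Y\git W$ and $Z\times_X\tX\to\Theta_Y^{-1}$ are equivariant isomorphisms.
\end{enumerate}
\end{prop}

Part (4) is stated in \cite{Dav} for one point of the stratum, determined by the origin of $E$. Every point arises from some choice of origin, and \eqref{eq:davis} does not depend on this choice.

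By \eqref{eq:coxeter}, the sum of the weights on $Z$ is $hm_\nu$. In particular, by (4), the degrees of $\theta_0,\dots,\theta_l$ add up to $h$.

\begin{lem}\label{lem:transverse}
The image of $Z\setminus Z_0$ in $X$ lies in $X_{<c(\nu)}$.
\end{lem}
\begin{proof}
Put $c=c(\nu)$. We may assume that $Z_0$ is connected and smooth over $\bun^{ss,\nu}_{L,rig}$. The preimage of $X_{\le c}$ is an invariant open neighbourhood of $Z_0$, so it is all of $Z$. The preimage $Z'$ of $X_{\le c}\setminus X_{<c}$ is therefore closed, invariant and smooth of pure codimension $c$. It contains $Z_0$, which must be one of its connected components. Every component of $Z'$ is closed and invariant, so it meets $Z_0$. Hence $Z'=Z_0$.
\end{proof}

\subsection{Ramification divisors}\label{ss:ram}

Let $f$ be a morphism of smooth stacks which is \'etale on a dense open substack. The determinant of its cotangent complex has a canonical rational section, whose divisor is $R_f$. We have $R_{g\circ f}=R_f+f^*R_g$, and $R_f$ commutes with flat base change among smooth stacks.

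If $Z\to Z_0$ is a vector bundle with positive weights $w_i$, its \emph{weighted blowup} along $Z_0$ is
\begin{equation}\label{eq:blowup}
(\A^1\times(Z\setminus Z_0))/\Gm\longrightarrow Z,\qquad (t,z)\longmapsto t\cdot z,
\end{equation}
where $s\in\Gm$ acts by $(t,z)\mapsto(st,s^{-1}\cdot z)$. This map is proper with finite diagonal. When $Z_0$ is smooth, the substitution $x_i=t^{w_i}z_i$ shows that its ramification divisor is $(\sum_i w_i-1)\{t=0\}$.

\begin{lem}\label{lem:jacobian}
There is a nonzero $J\in H^0(Y,\Theta_Y^h)$, with $W$-invariant square, whose divisor $R_Y$ satisfies
\[
R_q+0_Y=h\cdot0_Y+\mathrm{pr}_Y^*R_Y\qquad\text{and}\qquad R_{\psi^{ss}}=y^*R_Y .
\]
\end{lem}
\begin{proof}
On the total space of $\Theta_Y^{-1}$, consider the top form $\omega=\omega_Y\wedge du/u$, where $\omega_Y$ is an invariant volume form on $Y$ and $u$ is a linear fibre coordinate. It is $\Gm$-invariant, and $W$ acts on it by signs. Define $J$ by $d\theta_0\wedge\dots\wedge d\theta_l=J\omega$. It is homogeneous of degree $h$, and nonzero because $q$ is generically \'etale. This gives the first formula and the invariance of $J^2$. By Proposition \ref{prop:davis}(3), the second formula follows from the first by base change outside codimension $2$, and hence holds everywhere.
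\end{proof}

We define $\delta\in H^0(X,\Theta^{2h})$ to be the theta function corresponding to $J^2$. The \emph{discriminant} $\Delta$ is its divisor.

\section{Constructing the semistable reduction}\label{sec:langton}

This section proves Theorem \ref{thm:introlangton}. After describing the relevant group scheme in \S\ref{ss:group}, we show in \S\ref{ss:step} that the stack of elementary modifications along a stratum is a weighted blowup of that stratum. We iterate in \S\ref{ss:iterate}.

\subsection{The interpolating group}\label{ss:group}

Fix a nonzero type $\nu$ and keep the notation of \S\ref{ss:hn}. The following group scheme is that of \cite{DG}. We include a construction valid in all characteristics.

\begin{lem}\label{lem:group}
There is a smooth affine group scheme $\tG\subseteq\A^1\times G\times G$ over $\A^1$ with fibres
\[
\tG_t=\{(\gamma_t(g),g)\}\quad(t\neq0),\qquad \tG_0=P\times_LP^- .
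\]
It contains $\A^1\times P^-$ by way of $\iota(t,g)=(t,\gamma_t(g),g)$. The first projection identifies $\tG/\iota(\A^1\times P^-)$ with the open subscheme
\[
O=(\Gm\times G/P^-)\cup(\A^1\times PP^-/P^-)\subseteq\A^1\times G/P^- .
\]
\end{lem}
\begin{proof}
The closure $\overline G$ of the family $\{\tG_t\}_{t\ne0}$ is a flat closed subgroup scheme. Let $\Omega=ULU^-$ be the big cell. The map
\[
\A^1\times U\times L\times U^-\longrightarrow\A^1\times\Omega\times\Omega,\qquad
(t,u,g,v)\longmapsto(t,\ u\,g\,\gamma_t(v),\ \gamma_t^{-1}(u)\,g\,v)
\]
is a closed immersion, so its image is the intersection of $\overline G$ with the target. Thus $P\times_LP^-$ is an open subgroup of $\overline G_0$, along which $\overline G\to\A^1$ is smooth. We obtain $\tG$ by deleting the other components of $\overline G_0$, if any. These form a Cartier divisor, so $\tG$ is affine.

Let $\tG$ act on $\A^1\times G/P^-$ through the first projection. The orbit map of the base section is smooth on each fibre over $\A^1$. It is therefore smooth, and its image is $O$. The stabiliser is smooth and has the same points as $\iota(\A^1\times P^-)$, so the two agree.
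\end{proof}

The group $\Gm$ acts on $\tG$, over its weight one action on $\A^1$, by
\begin{equation}\label{eq:action}
s\cdot(t,g_1,g_2)=(st,\ g_1,\ \gamma_s^{-1}(g_2)).
\end{equation}

\subsection{Elementary modifications}\label{ss:step}

Consider the stack over $\A^1$ of $\tG$-bundles on $E$, rigidified along the diagonal copy of $Z(G)$. It is smooth over $\A^1$ because $\tG$ is smooth and $E$ is a curve. Its fibre over $1$ is $X$, and its fibre over $0$ is
\[
\bun_{P,rig}\times_{\bun_{L,rig}}\bun_{P^-,rig}.
\]
Let $\mc I_\nu$ be the open substack obtained by deleting from this last fibre the points whose $L$-bundle is not semistable of slope $\nu$. The two projections $\tG\to G$ give morphisms $p,r\colon\mc I_\nu\to X$. We regard $r(\eta)$ as an elementary modification of $p(\eta)$ along the divisor $t=0$.

Both morphisms descend to $\mc I_\nu/\Gm$. This is clear for $p$. For $r$, the action \eqref{eq:action} changes the second projection by an element of $G/Z(G)$, and this group acts on $X$ in a canonically trivial way. Indeed, $g\in G$ gives an isomorphism between any bundle and its twist by $\mathrm{Ad}\,g$, and in the rigidification this isomorphism depends only on $g$ modulo $Z(G)$. The open substack $t\ne0$ of $\mc I_\nu/\Gm$ is $X$, and on it $p=r=\mathrm{id}$.

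\begin{lem}\label{lem:cartesian}
For every induced slice $Z$ of type $\nu$, the homomorphism $\iota$ gives a Cartesian square
\[
\begin{tikzcd}
\A^1\times Z \ar[r] \ar[d,"{(t,z)\mapsto t\cdot z}"'] & \mc I_\nu \ar[d,"p"]\\
Z \ar[r] & X.
\end{tikzcd}
\]
The top arrow is equivariant for the action in \eqref{eq:blowup}, and its composite with $r$ sends $(t,z)$ to the image of $z$ in $X$.
\end{lem}
\begin{proof}
Commutativity and the last sentence follow from the formulas for $\iota$ and \eqref{eq:action}. Since $\gamma_t$ induces the identity on $L$, it is enough to show that the square is Cartesian with $\bun^{ss,\nu}_{P^-,rig}$ in place of $Z$. We may check this before rigidifying.

Let $\eta$ be a family of $\tG$-bundles. By Lemma \ref{lem:group}, reductions of $\eta$ along $\iota$ are the same as $P^-$-reductions of $p(\eta)$ which, over $t=0$, are opposite to the given $P$-reduction at every point of $E$. This is an open condition because $E$ is proper. So the map from $\A^1\times\bun^{ss,\nu}_{P^-,rig}$ to the fibre product is an open immersion, and is surjective over $t\ne0$.

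A point of the fibre product over $t=0$ gives a bundle $\xi\in X_\nu$, its Harder-Narasimhan reduction $\xi_P$, and a reduction $\xi_{P^-}$ whose $L$-bundle is semistable of slope $\nu$. By Lemma \ref{lem:transverse}, $\xi_{P^-}$ is induced from this $L$-bundle. Hence $\xi$ has a $P$-reduction in $\bun_P^{ss,\nu}$ that is everywhere opposite to $\xi_{P^-}$. By uniqueness of the Harder-Narasimhan reduction, it equals $\xi_P$. This proves surjectivity over $t=0$.
\end{proof}

\begin{defn}
Let $c>0$. For $c(\nu)=c$, let $\mc B_\nu\subseteq\mc I_\nu/\Gm$ be the open substack $r^{-1}(X_{<c})$, and let $D_\nu\subseteq\mc B_\nu$ be the divisor $t=0$. We define $\mc B_c$ by gluing the stacks $\mc B_\nu$ along their common open substack $X_{<c}$. If no stratum has codimension $c$, we put $\mc B_c=X_{<c}$. The maps $p$ and $r$ induce morphisms
\[
X_{\le c}\xleftarrow{\ p_c\ }\mc B_c\xrightarrow{\ r_c\ }X_{<c}.
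\]
\end{defn}

\begin{prop}\label{prop:step}
In the following, sums and products are over the types with $c(\nu)=c$.
\begin{enumerate}[(1)]
\item The pullback of $p_c$ to an induced slice of such a type is the weighted blowup \eqref{eq:blowup}. The map $p_c$ is proper with finite diagonal, and is an isomorphism over $X_{<c}$.
\item The morphism $(r_c,(D_\nu))\colon\mc B_c\to X_{<c}\times\prod_\nu\mc A$ is smooth.
\item The identity on $X_{<c}$ extends to an isomorphism $p_c^*\Theta\cong r_c^*\Theta(\sum_\nu m_\nu D_\nu)$.
\item $R_{p_c}=\sum_\nu(hm_\nu-1)D_\nu$.
\end{enumerate}
\end{prop}
\begin{proof}
The first assertion of (1) follows from Lemmas \ref{lem:cartesian} and \ref{lem:transverse}. The stack $X_{\le c}$ has a smooth cover consisting of $X_{<c}$ and of slices $Z$ for which $Z_0$ is smooth over $\bun^{ss,\nu}_{L,rig}$ and $\Theta|_{Z_0}$ is trivial. This gives the rest of (1). It also gives (4), since the weights on $Z$ add up to $hm_\nu$.

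For these slices, the schemes $\A^1\times(Z\setminus Z_0)$ are smooth charts of $\mc B_c$ covering $D_\nu$. On such a chart, $(r_c,D_\nu)$ is the product of the smooth maps $Z\setminus Z_0\to X_{<c}$ and $\A^1\to\mc A$. This proves (2). Finally, a nonzero $\theta\in H^0(X,\Theta^n)$ pulls back to $\theta(z)$ under $r_c$, and to $\theta(t\cdot z)=t^{nm_\nu}\theta(z)$ under $p_c$. So the rational map $r_c^*\Theta\dashrightarrow p_c^*\Theta$ vanishes to order $m_\nu$ along $D_\nu$, which is (3).
\end{proof}

\subsection{Iterating the modification}\label{ss:iterate}

We define stacks $X^\dagger_{\le c}$ with maps $\pi_c\colon X^\dagger_{\le c}\to X_{\le c}$ by induction. Put $X^\dagger_{\le0}=X^{ss}$ and
\begin{equation}\label{eq:recursion}
X^\dagger_{\le c}=\mc B_c\times_{r_c,\,X_{<c},\,\pi_{c-1}}X^\dagger_{\le c-1},\qquad \pi_c=p_c\circ\mathrm{pr}_1 .
\end{equation}
Composing the second projections gives a map $X^\dagger_{\le c}\to X^{ss}$. We define divisors $D_\nu$ on $X^\dagger_{\le c}$ by pulling back along $\mathrm{pr}_1$ if $c(\nu)=c$, and along $\mathrm{pr}_2$ if $0<c(\nu)<c$.

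Since $p_c=r_c=\mathrm{id}$ over $X_{<c}$, we have $\pi_c^{-1}(X_{<c})=X^\dagger_{\le c-1}$, compatibly with all of these data. Let $X^\dagger$ be the union of the $X^\dagger_{\le c}$, with its maps $\pi$ to $X$ and $r$ to $X^{ss}$. Put
\[
D=\sum_{\nu\ne0}D_\nu,\qquad M=\sum_{\nu\ne0}m_\nu D_\nu .
\]

\begin{thm}\label{thm:langton}
\leavevmode
\begin{enumerate}[(1)]
\item Each $\pi_c$ is a composite of weighted blowups with smooth centres. In particular, $\pi$ is proper with finite diagonal. We have $X^\dagger\setminus D=\pi^{-1}(X^{ss})=X^{ss}$ and $\pi(D_\nu)=\overline{X_\nu}$.
\item The morphism $(r,(D_\nu))\colon X^\dagger_{\le c}\to X^{ss}\times\prod_{0<c(\nu)\le c}\mc A$ is smooth.
\item The identity on $X^{ss}$ extends to an isomorphism $\pi^*\Theta\cong r^*\Theta(M)$.
\item $R_\pi+D=hM$.
\end{enumerate}
\end{thm}
\begin{proof}
We use induction on $c$ and Proposition \ref{prop:step}. In \eqref{eq:recursion}, the map
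\[
X^\dagger_{\le c}\longrightarrow X^\dagger_{\le c-1}\times\prod_{c(\nu)=c}\mc A
\]
is smooth by base change, which gives (2). The map $\mathrm{pr}_1$ is the base change of $\pi_{c-1}$ along the smooth map $r_c$. This gives the description of $\pi_c$ and of $X^\dagger\setminus D$ in (1). It also gives
\[
R_{\pi_c}=\mathrm{pr}_2^*R_{\pi_{c-1}}+\mathrm{pr}_1^*R_{p_c},
\]
and hence (4). Part (3) follows from
\[
\pi_c^*\Theta\cong(\mathrm{pr}_2^*\pi_{c-1}^*\Theta)\Big(\sum_{c(\nu)=c}m_\nu D_\nu\Big).
\]
Lastly, $D_\nu\cap X^\dagger_{\le c(\nu)}$ maps onto $X_\nu$, and it is dense in $D_\nu$ by (2). Since $\pi$ is proper, $\pi(D_\nu)=\overline{X_\nu}$.
\end{proof}

\section{The crepant resolution}\label{sec:res}

We construct $\tX^-$ in \S\ref{ss:res}. In \S\ref{ss:fibres} we study its fibres and compare it with the resolution of \cite{GSB}, which finishes the proof of Theorem \ref{thm:intromain}. In \S\ref{ss:sharp} we show that multiple components are necessary.

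\subsection{The simultaneous log resolution property}\label{ss:res}

\begin{defn}
We put
\[
\tX^-=X^\dagger\times_{r,\,X^{ss},\,\psi^{ss}}\tX^{ss}.
\]
Write $b\colon\tX^-\to X^\dagger$ for the first projection and $\psi^-=\pi\circ b$. Write $\tD_\nu$, $\tD$ and $\tM$ for the pullbacks of $D_\nu$, $D$ and $M$. We again write $y$ for the composite $\tX^-\to\tX^{ss}\to Y$.
\end{defn}

A morphism to $\tA$ consists of a morphism $y$ to $Y$, a line bundle $\mc L$ and a homomorphism $y^*\Theta_Y\to\mc L$. We define $\tilde\chi^-$ by
\[
y^*\Theta_Y\cong b^*r^*\Theta\longrightarrow b^*(r^*\Theta(M))\cong(\psi^-)^*\Theta .
\]
Under the isomorphism $\tA\cong Y\times\mc A$, this is the map $(y,\tM)$.

For an induced slice $Z$, put $\tZ^-=Z\times_X\tX^-$, and let $\tZ^\circ\subseteq\tZ^-$ be the preimage of $Z\setminus Z_0$. By \eqref{eq:recursion} and Lemma \ref{lem:cartesian},
\begin{equation}\label{eq:cone}
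\tZ^-\cong(\A^1\times\tZ^\circ)/\Gm ,
\end{equation}
where the action on $\tZ^\circ$ lifts the one on $Z$.

\begin{thm}\label{thm:resolution}
The maps $\psi^-$ and $\tilde\chi^-$ form a log crepant simultaneous log resolution, which agrees with \eqref{eq:davis} over $X^{ss}\cup X^{reg}$. The divisor $\tD$ has simple normal crossings relative to $Y$, and $\psi^-(\tD_\nu)=\overline{X_\nu}$ and $(\tilde\chi^-)^*0_Y=\tM$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:langton}(2) and the smoothness of $\tX^{ss}\to Y$, the map $(y,(\tD_\nu))$ to $Y\times\prod_\nu\mc A$ is smooth over each $X_{\le c}$. So $\tX^-$ is smooth, $\tD$ has simple normal crossings relative to $Y$, and $\tX^{ss}$ is dense. The map $\tilde\chi^-$ is the composite of this smooth map with a monomial map. It is therefore flat, and smooth away from $0_Y$. The maps $q\tilde\chi^-$ and $\chi\psi^-$ are given by sections of the same line bundles. These sections agree on $\tX^{ss}$, so the diagram commutes. Since $b$ is proper, representable and surjective, $\psi^-$ is proper with finite diagonal and $\psi^-(\tD_\nu)=\overline{X_\nu}$.

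Next we show that the proper morphism $f\colon\tX^-\to X\times_A\tA$ is an isomorphism over $X^{reg}$. By Proposition \ref{prop:davis}(3), this gives condition (2) of Definition \ref{defn:res} and the agreement with \eqref{eq:davis}. Over $X^{reg}\cap X^{ss}$ it is already known. Any other $k$-point of $X^{reg}$ is the centre of a slice $Z$ as in Proposition \ref{prop:slices}(4). For this slice, $Z\setminus Z_0$ is semistable, and $\tZ^\circ$ is the complement of the zero section in $\Theta_Y^{-1}$ with its weight one action. So $\tZ^-\cong\Theta_Y^{-1}$ by \eqref{eq:cone}. The base change of $f$ to $Z$ is then a map $\Theta_Y^{-1}\to\Theta_Y^{-1}$ which is the identity on a dense open set, hence everywhere. Thus the fibres of $f$ over $X^{reg}$ are reduced points, and $f$ is a surjective closed immersion there. Its target there is open in $\tX$, hence reduced, so it is an isomorphism.

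Finally, $b$ is a smooth base change of $\psi^{ss}$. Lemma \ref{lem:jacobian} and Theorem \ref{thm:langton}(4) give
\begin{equation}\label{eq:computation}
R_{\psi^-}+\tD=R_b+b^*(R_\pi+D)=y^*R_Y+h\tM=(\tilde\chi^-)^*(R_q+0_Y).
\end{equation}
This is log crepancy.
\end{proof}

\subsection{Springer fibres}\label{ss:fibres}

Let $G$ be of type $E_l$ with $5\le l\le8$. The subregular slice of \cite{GSB} is an induced slice $Z\cong\A^{l+3}$ with $Z_0=\{0\}$ (see also \cite{Dav2}), and $Z\setminus\{0\}$ maps to $X^{ss}\cup X^{reg}$. Write $Z'$ for the crepant resolution constructed there. We use the following facts from \cite[\S1, Theorem 1.2]{GSB}.

The space $Z'$ is smooth, and proper over $Z$. It is obtained from $Z\times_X\tX$ by a contraction and flops centred over $0$. Its reduced fibre $F$ over $0$ is a divisor, and $F\to Y$ is a family of weak del Pezzo surfaces of degree $9-l$. The other boundary component meets each of these surfaces in a copy of $E$.

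\begin{prop}\label{prop:gsb}
There is an isomorphism $Z'\cong\tZ^-$ over $Z$, extending the identity on the semistable locus.
\end{prop}
\begin{proof}
The action of the connected group $\Gm$ passes through the contraction and the flops. It is trivial on $Y$, so it preserves each del Pezzo surface and the elliptic curve in it. It must fix this curve pointwise. By the Bia{\l}ynicki-Birula decomposition, the components of the fixed locus on a smooth projective rational surface have first Betti number zero. Hence the whole surface is fixed, and so is $F$.

Since $Z$ contracts to $0$ and $Z'\to Z$ is proper, every point of $Z'$ has a limit in $F$. Bia{\l}ynicki-Birula's theorem now makes $Z'$ a line bundle over $F$. The weights on $Z$ have no common factor, as $\sigma_\nu$ is primitive, so the action on this line bundle has weight one. Therefore
\[
Z'\cong(\A^1\times(Z'\setminus F))/\Gm .
\]
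By Theorem \ref{thm:resolution} we have $Z'\setminus F=\tZ^\circ$. The two actions on this space agree, because they lift the same action along a generically \'etale map. We conclude by \eqref{eq:cone}.
\end{proof}

A del Pezzo surface with its elliptic curve is a log Calabi-Yau pair. This persists for more unstable bundles.

\begin{prop}\label{prop:logcy}
Let $Z$ be an induced slice of type $\nu$ with $Z_0=\spec k$. Assume that the map $E\times Z\to X$ given by translating bundles is smooth. Then $F=Z\times_X\tD_\nu$ is smooth and proper over $Y$, of relative dimension $c(\nu)-l-1$. The remaining components of $\tD$ cut out an anticanonical divisor with simple normal crossings on every fibre of $F\to Y$.
\end{prop}
\begin{proof}
Our constructions commute with translations, and $y$ is invariant under them. So $E\times\tZ^-\to\tX^-$ is smooth. Hence $\tZ^-$ is smooth over $Y$, its boundary has relative simple normal crossings, and \eqref{eq:computation} holds on it. The stack $F$ lies over $0\in Z$, so it is proper. By \eqref{eq:computation},
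\[
K_{\tZ^-}(\tD)\cong K_Z\otimes y^*\Theta_Y^h(h\tM)\cong K_Z\otimes\Theta^h ,
\]
where we omit pullbacks from $Z$. This is trivial because $Z$ is an affine space, and the claim follows by adjunction.
\end{proof}

For example, by Atiyah's classification, the hypothesis holds for $G=SL_n$ at any bundle $V\oplus V'$ with $V$ and $V'$ stable of degrees $d>0$ and $-d$, provided that $d$ is prime to both ranks and invertible in $k$. This gives fibres of arbitrarily large dimension.

\begin{prop}\label{prop:springer}
Let $k=\C$. The map $b$ is small. The Springer action of $W$ on $R\psi^{ss}_*\Q$ extends to $R\psi^-_*\Q$, with invariants $R\pi_*\Q$. In particular, $W$ acts on the cohomology of every fibre of $\psi^-$.
\end{prop}
\begin{proof}
The map $\psi^{ss}$ is small \cite[Theorem 2.2]{BZN} and generically a $W$-covering. So $W$ acts on $R\psi^{ss}_*\Q$, with invariants $\Q$. Since $r$ is smooth, $b$ is small and $Rb_*\Q=r^*R\psi^{ss}_*\Q$. Now apply $R\pi_*$.
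\end{proof}

\subsection{Multiple components are necessary}\label{ss:sharp}

The definition in \cite{GSB} also asks for reduced fibres with simple normal crossings. This cannot be achieved over all of $X$, even without crepancy.

\begin{prop}\label{prop:sharp}
Let $k=\C$, and let $X'$ be any simultaneous log resolution over $\tA$ that agrees with \eqref{eq:davis} over $X^{ss}$. Then the pullback $D'$ of $0_Y$ to $X'$ is not a reduced divisor with simple normal crossings.
\end{prop}
\begin{proof}
Suppose that it is. Along a given component of $D'$, some theta function of some degree $n>0$ then vanishes to order exactly $n$. Let $X_\nu$ contain the image of the generic point of this component. By Proposition \ref{prop:slices}(3), the theta function vanishes along $X_\nu$ to order at least $nm_\nu/\max_\alpha\langle\alpha,\sigma_\nu\rangle$. So
\[
|\nu|\,|\sigma_\nu|=m_\nu\le\max_\alpha\,\langle\alpha,\sigma_\nu\rangle,
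\]
which bounds $|\nu|$. Every component of $D'$ therefore meets the preimage of a fixed quasi-compact open substack of $X$. Hence $D'$ has a finite number $N$ of components.

Put $\nu_j=2j\rho^\vee$, where $2\rho^\vee$ is the sum of the positive coroots. We claim that $D_{\nu_1}\cap\dots\cap D_{\nu_n}$ maps onto $\overline{X_{\nu_n}}$ for all $n$. For $n=1$ this is Theorem \ref{thm:langton}(1). For $n>1$ we have $X_{\nu_n}\subseteq\overline{X_{\nu_{n-1}}}$ by \cite{FM02}. With $c=c(\nu_n)$, properness of $p_c$ shows that $D_{\nu_n}\cap r_c^{-1}(\overline{X_{\nu_{n-1}}})\subseteq\mc B_c$ maps onto $X_{\nu_n}$. The claim follows by induction from \eqref{eq:recursion}.

So $\tD$ has a stratum of codimension $N+1$. On a smooth chart, it gives a monomial valuation of rational rank $N+1$ with log discrepancy zero for $(\tX^-,\tD)$. The crepant transform of this log canonical pair on $X'$ is supported on $D'$, with coefficients at most one. The valuation therefore has log discrepancy zero for $(X',D')$ as well. It is then monomial in the components of $D'$, and has rational rank at most $N$. This is a contradiction.
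\end{proof}

\section{Singularities of the unstable locus}\label{sec:sing}

From now on $k=\C$. We treat the closures of strata in \S\ref{ss:lc} and the zero fibre of $\chi$ in \S\ref{ss:slc}, which together prove Theorem \ref{thm:introsing}.

\subsection{Harder-Narasimhan strata as log canonical centres}\label{ss:lc}

We use the following standard fact. Let $f\colon V'\to V$ be a proper, surjective and generically finite map from a smooth Deligne-Mumford stack to a smooth variety, and let $\Gamma$ be a $\Q$-divisor on $V$. Then $(V,\Gamma)$ is log canonical, or klt, if and only if $(V',f^*\Gamma-R_f)$ is, where negative coefficients are allowed. Moreover, $f$ takes log canonical centres to log canonical centres. This follows from \cite[Proposition 5.20]{KM} by passing to the coarse space and the Stein factorisation.

\begin{thm}\label{thm:lc}
The pair $(X,\frac12\Delta)$ is log canonical, and is klt on $X^{ss}$. For every $\nu\ne0$, the closure $\overline{X_\nu}$ is a log canonical centre.
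\end{thm}
\begin{proof}
By Lemma \ref{lem:jacobian}, $\frac12(\psi^{ss})^*\Delta=R_{\psi^{ss}}$. As $\tX^{ss}$ is smooth, the pair is klt on $X^{ss}$. Since $\delta$ has degree $2h$, Theorem \ref{thm:langton}(3) gives $\pi^*\Delta=r^*\Delta+2hM$. By Theorem \ref{thm:langton}(4),
\[
\tfrac12\pi^*\Delta-R_\pi=\tfrac12r^*\Delta+D .
\]
By Theorem \ref{thm:langton}(2), the pair $(X^\dagger,\frac12r^*\Delta+D)$ is, locally in the smooth topology, the product of a klt pair and an affine space with some of its coordinate hyperplanes. So it is log canonical, and each $D_\nu$ is a log canonical centre. The image of $D_\nu$ is $\overline{X_\nu}$.
\end{proof}

\begin{cor}\label{cor:db}
Every closed union of Harder-Narasimhan strata, with its reduced structure, is Du Bois and seminormal. The scheme-theoretic intersection of two such unions is reduced.
\end{cor}
\begin{proof}
A proper closed union of strata is a locally finite union of log canonical centres. It is Du Bois by the theorem of J. Koll\'ar and S. Kov\'acs \cite[Theorem 1.4]{KK}, and therefore seminormal. Let $V_1$ and $V_2$ be the preimages of two such unions in an affine chart. Gluing them along $(V_1\cap V_2)_{red}$ gives a finite homeomorphism onto $V_1\cup V_2$ with trivial residue field extensions. Since $V_1\cup V_2$ is seminormal, this is an isomorphism, which means that $V_1\cap V_2$ is reduced.
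\end{proof}

\subsection{The fibre over the cone point}\label{ss:slc}

We state the remaining step in a form that also applies to the nodal cubic.

\begin{lem}\label{lem:fibre}
Let $f\colon V\to Q$ be a flat morphism of smooth varieties, and let $\Gamma$ be an effective $\Q$-divisor on $Q$ such that $(V,f^*\Gamma)$ is log canonical. Suppose that a divisor $F$ over $Q$ has log discrepancy zero for $(Q,\Gamma)$, and that its centre is a closed point $a$. Then $f^{-1}(a)$ is reduced and semi-log canonical.
\end{lem}
\begin{proof}
Choose a birational morphism $g\colon Q'\to Q$ from a smooth variety containing $F$ as a divisor, and shrink $Q'$ around the generic point of $F$. We may then assume that $F$ is smooth, that $K_{Q'}+F=g^*(K_Q+\Gamma)$, and that $V'=V\times_QQ'$ is smooth over $Q'\setminus F$.

The variety $V'$ is a local complete intersection birational to $V$. It contains $V'_F\cong f^{-1}(a)\times F$ as a Cartier divisor. Since the relative dualising sheaf commutes with base change, $K_{V'}+V'_F$ is the pullback of $K_V+f^*\Gamma$. On the normalisation of $V'$, the sum of the conductor and the pullback of $V'_F$ is therefore a log canonical boundary, and has coefficients at most one. But the conductor is supported over $V'_F$, so it vanishes. Thus $V'$ is normal, $V'_F$ is reduced, and $(V',V'_F)$ is log canonical. As $V'_F$ is Cohen-Macaulay, it is semi-log canonical by adjunction \cite[Theorems 2.31 and 4.9]{Kol13}. The same then holds for $f^{-1}(a)$.
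\end{proof}

\begin{cor}\label{cor:slc}
The complete intersection $\{\theta_0=\dots=\theta_l=0\}\subseteq X$ is reduced and semi-log canonical.
\end{cor}
\begin{proof}
Let $V$ be a smooth chart of the $\Gm$-torsor of $\Theta$, and let $f\colon V\to\A^{l+1}$ be the flat map $(\theta_0,\dots,\theta_l)$. Take $\Gamma=\frac12\{\delta=0\}$. Let $F$ be the exceptional divisor of the blowup of the origin with weights $\deg\theta_i$. Its log discrepancy is $h-\frac12\cdot2h=0$. So Lemma \ref{lem:fibre} applies by Theorem \ref{thm:lc}.
\end{proof}

\section{Degeneration to a nodal cubic}\label{sec:nodal}

We extend the adjoint quotient and prove its flatness in \S\ref{ss:nodalflat}, and describe the singularities of its fibres in \S\ref{ss:nodalslc}.

Let $S$ be a smooth affine curve with a point $0$ cut out by a function $s$. Let $\mc E\to S$ be a family of Weierstrass cubics with smooth total space, whose only singular fibre is a nodal cubic $E_0$. We shrink $S$ around $0$ as needed. The stack $\mc X$ of $G$-bundles on the fibres is smooth over $S$. The line bundle $\Theta$ exists over $S\setminus\{0\}$ by \cite[Corollary 3.2.10]{Dav}. We extend it to $\mc X$ by taking the closure of the divisor of a nonzero section.

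\subsection{Theta functions and flatness}\label{ss:nodalflat}

Let $\mc M$ be the stack of $G$-bundles on $\PP^1$ trivialised at $0$ and $\infty$. It has an action of $G\times G$, and the special fibre $\mc X_0$ is its quotient by the diagonal. The locus of trivial bundles is an open copy of $G$ in $\mc M$.

We recall the Birkhoff decomposition of $\mc M$, which is that of the thick affine flag manifold (see for example \cite{KS}). The orbits of $B^-\times B$ are indexed by the affine Weyl group. Codimension is given by length, and specialisation by the Bruhat order. So there are $l+1$ Schubert divisors $H_0,\dots,H_l$, and their intersection has codimension $l+1$. They correspond to the affine fundamental weights $\Lambda_0$ and $\Lambda_j=\varpi_j+a_j\Lambda_0$, where $a_0=1,a_1,\dots,a_l$ are the comarks. Concretely, $H_0=\mc M\setminus G$, and the highest weight matrix coefficient $\phi_j$ of the fundamental representation $V_j$ satisfies
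\begin{equation}\label{eq:minor}
\mathrm{div}_{\mc M}(\phi_j)=H_j-a_jH_0 .
\end{equation}
By E. Looijenga's theorem \cite{Loo}, the $a_j$ are also the degrees of the generators in Proposition \ref{prop:davis}(1).

\begin{prop}\label{prop:nodalring}
We have $\Theta|_{\mc X_0}\cong\mc O(H_0)$. The ring $\bigoplus_nH^0(\mc X_0,\Theta^n)$ is polynomial on the canonical section $\theta_0$ of $\mc O(H_0)$ and the sections $\theta_j=\mathrm{tr}_{V_j}$ of $\mc O(a_jH_0)$. These lift to free generators of the $\mc O_S$-algebra of theta functions on $\mc X$.
\end{prop}
\begin{proof}
The stack $G/G$ has only trivial line bundles and constant units, so $\mathrm{Pic}(\mc X_0)$ is free on $H_0$. Consider the inverse determinant of cohomology of the adjoint bundle. It is $\Theta^{2h}$ on the smooth fibres \cite[Lemma 3.3.11]{Dav}, and hence on $\mc X$, because $\mc X_0$ is an irreducible principal divisor. On $\mc X_0$ it is pulled back from the stack of bundles on $\PP^1$, where it is $\mc O(2hH_0)$ \cite{LS}. This proves the first assertion.

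The space $H^0(\mc M,\mc O(nH_0))$ is a $G\times G$-submodule of $\C[G]$. By \eqref{eq:minor}, it contains the matrix coefficients of the representation of highest weight $\sum_jn_j\varpi_j$ exactly when $\sum_{j\ge1}a_jn_j\le n$. So the dimension $d_n$ of its diagonal invariants is the number of monomials of degree $n$ in $\theta_0,\dots,\theta_l$. These monomials are linearly independent, so they form a basis.

Let $R$ be the local ring of $S$ at $0$, and put $N=H^0(\mc X_R,\Theta^n)$. This module commutes with flat base change, since it can be computed on a quasi-compact open substack with complement of codimension $2$. It is torsion free, of rank $d_n$ by Looijenga's theorem, and $N/sN$ embeds in $H^0(\mc X_0,\Theta^n)$. A nonzero section vanishes to finite order along $\mc X_0$, so $N\otimes\widehat R$ is $s$-adically separated. By Nakayama's lemma for complete rings, it is finitely generated. Hence $N$ is free of rank $d_n$, and maps onto $H^0(\mc X_0,\Theta^n)$. The last assertion follows.
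\end{proof}

We obtain a morphism $\chi\colon\mc X\to(\A^{l+1}/\Gm)\times S$. On $G/G\subseteq\mc X_0$ it is given by the fundamental characters.

\begin{lem}\label{lem:specialise}
Every bundle $\xi$ on $E_0$ specialises to one induced from a $T$-bundle of regular dominant degree. All the $\theta_j$ vanish at such a bundle.
\end{lem}
\begin{proof}
The pullback of $\xi$ to $\PP^1$ is trivial near $\{0,\infty\}$. Since $G$ is generated by root subgroups, we can choose a trivialisation compatible with the gluing. So $\xi$ is trivial near the node. A morphism $g\colon E_0\to G/B$ then defines a $B$-reduction of $\xi$, whose degree differs from that of $g$ by an amount bounded independently of $g$. Take $g$ to be a covering $E_0\to\PP^1$ of large degree, followed by a fixed map $\PP^1\to G/B$ of regular degree. The resulting $B$-bundle has regular degree and specialises to its $T$-bundle, which we conjugate by $W$. This $T$-bundle deforms to unstable bundles on the smooth fibres, so the $\theta_j$ vanish at it.
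\end{proof}

\begin{prop}\label{prop:nodalflat}
The morphism $\chi$ is flat.
\end{prop}
\begin{proof}
The source and target are smooth and the flat locus is open. So by Lemma \ref{lem:specialise}, it suffices to show that $\mc N=\{\theta_0=\dots=\theta_l=0\}\subseteq\mc M$ has codimension at least $l+1$ at each point $x$ given by a trivialised $T$-bundle of regular dominant degree $\lambda$.

Rotations of $\PP^1$ act trivially on $G\subseteq\mc M$, so they preserve $\mc N$. Rotation by $t^{\pm1}$ has the same effect on $x$ as changing its trivialisation at $0$ by $\lambda(t)$. Hence all the translates $\mc N_t=(\lambda(t),1)\mc N$ contain $x$, and have the same dimension there. Now $\mc N_t$ is cut out by $\theta_0$ and the sections
\[
g\longmapsto t^{\langle\varpi_j,\lambda\rangle}\,\mathrm{tr}_{V_j}(\lambda(t)^{-1}g)
\]
of $\mc O(a_jH_0)$. Since $\lambda$ is regular dominant, these are polynomials in $t$ with value $\phi_j$ at $t=0$. By \eqref{eq:minor}, the limiting equations cut out $H_0\cap\dots\cap H_l$, which has codimension $l+1$. We conclude by semicontinuity of fibre dimension along $\A^1\times\{x\}$.
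\end{proof}

\subsection{Singularities of the fibres}\label{ss:nodalslc}

The discriminant of the generic fibre is a polynomial of degree $2h$ in the $\theta_j$, with coefficients in $\C(S)$. We scale it to a polynomial $\delta$ over $\mc O_S$ that is not divisible by $s$, and write $\Delta$ for its divisor on $\mc X$.

\begin{lem}\label{lem:nodallc}
The pair $(\mc X,\frac12\Delta+\mc X_0)$ is log canonical.
\end{lem}
\begin{proof}
Over $S\setminus\{0\}$, the stacks $\tX$ of \eqref{eq:davis} form a family. It classifies a bundle $\xi$ and a stable map $C\to\xi/B$ of genus one, in the class of a section of degree $0$. Let $\widetilde{\mc X}$ be its closure in the stack of stable maps over $\mc X$. The map $\psi\colon\widetilde{\mc X}\to\mc X$ is proper, surjective and generically finite.

Consider a point over $0$, and the induced map $f\colon C\to E_0$. Its fibres are connected, by Zariski's main theorem applied to a smoothing. As $C$ has genus one, they are points or trees of rational curves. So $Rf_*\mc O_C=\mc O_{E_0}$, and $f$ is the stabilisation of $(C,e)$ for a general point $e$ of the component dominating $E_0$.

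Choose a formal section of $\mc E$ through $f(e)$. Since $\mc E$ is smooth, it is the universal deformation of the pointed curve $(E_0,f(e))$. Deformations of $f$ over $S$ are therefore the same as deformations of $(C,e)$. Since $Rf_*\mc O_C=\mc O_{E_0}$, deformations of $\xi$ are the same as those of $f^*\xi$. Thus deforming our point amounts to deforming $(C,e)$ together with a $B$-bundle on it. This problem is smooth over the deformations of the nodes of $C$.

It follows that $\widetilde{\mc X}$ is smooth, and that the locus $\partial$ of singular $C$ is a divisor with normal crossings. Up to a unit, $s$ is the product of the parameters of the nonseparating nodes. So $\widetilde{\mc X}_0$ is reduced, and $C=E_0$ at its generic points. There $\widetilde{\mc X}_0\to\mc X_0$ is the multiplicative Grothendieck-Springer map $B/B\to G/G$, which is generically \'etale.

Now consider the divisor $\psi^*(\frac12\Delta+\mc X_0)-R_\psi$. By what we have just shown, the components of $\widetilde{\mc X}_0$ have coefficient one. By Lemma \ref{lem:jacobian}, the divisor is supported on $\partial$. The horizontal components of $\partial$ have coefficient at most one, by Theorem \ref{thm:lc} on a general fibre. As $\partial$ has normal crossings, the fact recalled in \S\ref{ss:lc} proves the lemma.
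\end{proof}

\begin{prop}\label{prop:nodalslc}
Every fibre of $\chi\colon\mc X_0\to\A^{l+1}/\Gm$ is reduced and semi-log canonical.
\end{prop}
\begin{proof}
Take $Q=\A^{l+1}\times S$ and $\Gamma=\frac12\{\delta=0\}+\{s=0\}$. The blowup of $(0,0)$ with weights $(a_0,\dots,a_l,1)$ has an exceptional divisor of log discrepancy $(h+1)-h-1=0$. By Proposition \ref{prop:nodalflat} and Lemma \ref{lem:nodallc}, we may apply Lemma \ref{lem:fibre} to charts of the $\Gm$-torsor of $\Theta$. This proves the assertion for the fibre over the origin.

On a chart of the torsor over $\mc X_0$, inversion of adjunction \cite[Chapter 4]{Kol23} shows that the fibre through a point $v$ is semi-log canonical at $v$ if and only if the divisor $\sum_j\{\theta_j=\theta_j(v)\}$ is log canonical at $v$. This is an open condition on $v$, by semicontinuity of the log canonical threshold. By Lemma \ref{lem:specialise}, every point of $\mc X_0$ specialises into the fibre over the origin. So the condition holds everywhere.
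\end{proof}

\end{document}
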